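# Two Conway spheres: an elementary proof of Moriah's strong irreducibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriah proved that the genus three Heegaard splittings of Morimoto's "2+1=2" composite knots are strongly irreducible. We prove this by outermost arcs, without Casson–Gordon theory, hyperbolicity or essential tori. The Heegaard surface is the union of two Conway spheres, one for each summand. The first is incompressible, so a weak reduction would give the second two compressing discs, on opposite sides, meeting in at most four points. For a nontrivial 2-bridge knot such discs meet in at least six points.

## 1. Introduction

Let $E(K)$ be the exterior of a knot $K\subset S^3$. A *tunnel system* is a family of disjoint properly embedded arcs in $E(K)$ whose exterior is a handlebody. The least size of such a family is the tunnel number $t(K)$. A tunnel system determines a Heegaard splitting $E(K)=V\cup_\Sigma W$, where $V$ is a regular neighbourhood of $\partial E(K)$ and the tunnels. The splitting is *strongly irreducible* if every compressing disc for $\Sigma$ in $V$ meets every compressing disc for $\Sigma$ in $W$.

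For a connected sum $K=J\# L$ we write $E(K)=E(J)\cup_A E(L)$. Here $A$ is the decomposing annulus, whose core is a meridian.

Morimoto [Mo1] found knots $K_n$ with $t(K_n)=2=t(K_n\# L)$ for every nontrivial 2-bridge knot $L$. Moriah's theorem [Mh1, Theorem 6.1, listed as 5.1 in its introduction] says that the two-tunnel system for $K_n\# L$ shown in [Mh1, Fig. 6] determines a strongly irreducible splitting. These were the first strongly irreducible minimal genus splittings of composite knot exteriors.

In that system one tunnel crosses $A$ once and the other lies in $E(K_n)$. Moriah's theorem is therefore the case $J=K_n$ of the following.

**Theorem.** *Let $K=J\# L$, where $t(J)=2$ and $L$ is nontrivial. Let $\{t_1,t_2\}$ be a tunnel system for $K$ such that $t_1$ crosses $A$ exactly once and $t_2\subset E(J)\setminus A$. Then the associated Heegaard splitting of $E(K)$ is strongly irreducible.*

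### Previous proofs

Moriah uses Menasco's work [Me] to see that $K_n$ is hyperbolic. A version of the Casson–Gordon theorem [CG] then shows that the induced splitting of $E(K_n)$ is strongly irreducible. A case analysis of discs transfers this to the connected sum. Kobayashi and Rieck obtained a related criterion for knots in closed 3-manifolds; see [Mh2, Theorem 5.21].

The simplest proof I know in the literature is Morimoto's [Mo3, Theorem 3 and Corollary 1]. It applies to every genus three splitting when $t(J)=2$, $t(L)=1$ and $t(J\# L)=2$. He converts a weak reduction, in three cases, into a torus with genus two splittings on both sides. This torus is essential by the Casson–Gordon argument. He then excludes each position of the torus relative to $A$, using theorems of Schubert [Sc] and Ozawa [Oz] that the summands are atoroidal.

### What is new

The contribution is the proof. Strong irreducibility follows from one outermost disc on each side and the inequality $4<6$ (Section 2). No torus is constructed, so we need no theorem that makes a torus essential, excludes one, or classifies them. The only property of $K_n$ we use is $t(K_n)=2$.

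Section 2 starts from Morimoto's description of these splittings as two Conway spheres glued together [Mo2], [Mo3, §§3 and 5]. A reader who accepts that description can stop there. Section 3 derives it directly for the tunnel systems in the Theorem, so the proof does not depend on quoting it.

The idea of forcing outermost discs into a 2-bridge exterior comes from Kobayashi [Ko, Proposition 3.1] (see also [KR]), who applied it to closed manifolds built from 2-bridge links. Passing from disjoint arcs to curves with few intersections is familiar from subsurface projection [MM]. In Section 3, the choice of outermost arc follows an idea of Ochiai [Oc], and the final isotopy also appears in [Mh1, §5].

### Background

We use the basic facts about rational tangles [BZ, Chapter 12] and three textbook facts (see [Ja], [BZ]):

- A two-sided incompressible surface, such as a disc, cuts a handlebody into handlebodies.
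- Attaching a 2-handle to a handlebody, along a curve that crosses some properly embedded disc exactly once, gives a handlebody.
- An arc in a ball is unknotted if its exterior is a solid torus.

All intersections are transverse. An arc in a surface is *essential* if it is not parallel into the boundary.

## 2. Two Conway spheres

A *Conway sphere* for a knot is a four-holed sphere, properly embedded in the exterior, whose boundary circles are meridians. It is not required to be incompressible. It cuts the exterior into two *sides*, each the exterior of a 2-string tangle. The boundary of a side consists of the Conway sphere and two annuli, one around each string. The Conway sphere is *free* if both sides are handlebodies.

The following lemma is standard.

**Lemma 1.** *Let $Q$ be a free Conway sphere for a knot $k$.*

(a) *If $Q$ is compressible, then $t(k)\le 1$.*

(b) *If $Q$ has compressing discs on opposite sides whose boundaries meet in at most four points, then $k$ is trivial.*

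*Proof.* A compressing disc separates the two strings of its tangle. It cuts that side, a handlebody, into two solid tori. Each string is therefore unknotted in its half of the ball, and the tangle is rational.

(a) Drilling out the standard arc between the strings of a rational tangle turns its exterior into $Q\times I$. What remains of $E(k)$ is homeomorphic to the other side, which is a handlebody.

(b) Both tangles are rational. Choose coordinates on $Q$ in which the two boundary curves have slopes $1/0$ and $q/p$, with $p\ge0$. They meet in at least $2p$ points, so $p\le 2$. For $p=0,1,2$ the union of the two tangles is the two-component unlink, the unknot and the Hopf link, respectively. Since $k$ is a knot, it is trivial. ∎

**Proposition 2.** *Let $K=J\# L$, where $t(J)\ge2$ and $L$ is nontrivial, and let $E(K)=V\cup_\Sigma W$ be a Heegaard splitting. Suppose that $\Sigma$ meets $A$ in four core circles, and that*
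$$F=\Sigma\cap E(J)\qquad\text{and}\qquad G=\Sigma\cap E(L)$$
*are free Conway spheres. Then the splitting is strongly irreducible.*

*Proof.* By Lemma 1(a), $F$ is incompressible in $E(J)$.

Suppose $D_+\subset V$ and $D_-\subset W$ are disjoint compressing discs for $\Sigma$. Isotope them, keeping them disjoint, so that their boundaries meet the four circles minimally. Every arc of $\partial D_\pm$ in $F$ or $G$ is then essential. A circle of $D_\pm\cap A$ is null-homotopic in $E(K)$, so it is not a meridian, and it bounds a disc in $A\setminus\Sigma$. Remove all such circles by innermost disc surgery.

From each $D\in\{D_+,D_-\}$ we construct a compressing disc for $G$ on the same side of $\Sigma$ as $D$.

If $D$ misses $A$, it compresses $F$ or $G$. Hence it compresses $G$, and we take $D$ itself.

Otherwise an outermost arc $a$ of $D\cap A$ cuts off a disc $\delta\subset D$ with $\partial\delta=a\cup b$. This disc lies in a side $H$ of some $Q\in\{F,G\}$. The arc $b$ is essential in $Q$, and $a$ lies in one of the two annuli of $\partial H\setminus\operatorname{int}Q$. Push that annulus slightly into $H$ and boundary-compress it along $\delta$.

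- If $a$ joins the two boundary circles of the annulus, the result is a disc whose boundary encloses two of the four holes of $Q$.
- If both ends of $a$ lie on one circle, the result is an annulus and a disc. The boundary of the disc is parallel to $b$ closed up by an arc of that circle. It bounds no disc in $Q$, because $b$ is essential.

In either case we obtain a compressing disc for $Q$, so $Q=G$. Its boundary is a component of the frontier of a regular neighbourhood of $b\cup\partial G$ in $G$.

Let $g_+$ and $g_-$ be the boundaries of the two discs so constructed. If either is $\partial D_+$ or $\partial D_-$ itself, they can be taken disjoint. Otherwise they come from disjoint arcs $b_+$ and $b_-$. Taking the first neighbourhood thin, $g_+$ crosses $b_-$ at most once near each of its two ends, and nowhere else. Taking the second neighbourhood much thinner, each such crossing gives at most two points of $g_+\cap g_-$, and there are no others. Thus
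$$|g_+\cap g_-|\le4 .$$
By Lemma 1(b), $L$ is trivial, a contradiction. ∎

## 3. From the tunnels to the Conway spheres

**Proposition 3.** *Under the hypotheses of the Theorem, $A$ can be isotoped so that the splitting satisfies the hypotheses of Proposition 2.*

*Proof.* Take $V$ to be a thin neighbourhood of $\partial E(K)\cup t_1\cup t_2$. The annulus $A$ cuts $V$ into a solid torus and a genus two handlebody. The surface $P=A\cap W$ is a pair of pants, bounded by two meridians $m,m'$ of $K$ and a meridian $d$ of $t_1$.

Each of $m,m',d$ links some cycle of the graph $K\cup t_1\cup t_2$ once, so each is nonzero in $H_1(W)$. Every noncontractible simple closed curve in $P$ is parallel to one of them, so $P$ is incompressible. It therefore cuts $W$ into handlebodies $W_J$ and $W_L$. These are copies of $E(J)$ with two arcs drilled out and of $E(L)$ with one arc drilled out, so their genera are three and two. We claim:

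> $(*)$ No properly embedded disc in $W_J$ or $W_L$ crosses $d$ exactly once.

Indeed, filling in the relevant half of $t_1$ attaches a 2-handle along $d$. If such a disc existed, the result would be a handlebody. But the results are $E(J)$ with $t_2$ drilled out, and $E(L)$. Neither is a handlebody, since $t(J)=2$ and $L$ is nontrivial.

*Step 1: $P$ has a boundary-compressing disc $\Delta$ whose arc in $P$ has both ends on $d$.*

Since $d\ne0$ in $H_1(W)$, some properly embedded disc $D\subset W$ has nonzero algebraic intersection with $d$. Choose one with the fewest components of $D\cap P$. Surgery on $D$ along a circle or an inessential arc of $D\cap P$, innermost or outermost in $P$, would give another such disc with fewer components. So $D\cap P$ consists of arcs essential in $P$.

Among the arcs having an end on $d$, choose $\gamma$ outermost in $D$. It cuts off a subdisc $\Delta$ containing no other such arc. Cut $\Delta$ along $P$. The piece adjacent to $\gamma$ is a disc in $W_J$ or $W_L$ that meets $d$ only at ends of $\gamma$. By $(*)$, both ends of $\gamma$ lie on $d$.

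Thus $\gamma$ cuts $P$ into two annuli, one containing $m$ and the other $m'$. Every essential arc of $P$ disjoint from $\gamma$ therefore has an end on $d$. It follows that $\Delta\cap P=\gamma$.

*Step 2: $\Delta$ does not separate the handlebody $W_J$ or $W_L$ containing it.*

Suppose it does. The genera of the two pieces add up to at most three, so one piece $Z$ has genus at most one. Exactly one of the two annuli of $P$ cut along $\gamma$ lies in $\partial Z$. One of its boundary circles is $c=\gamma\cup(d\cap Z)$.

The curve $c$ is parallel to $m$ or $m'$, so it generates $H_1(E(K))\cong\mathbb Z$. Hence $Z$ is a solid torus and $c$ generates $H_1(Z)$. Some meridian disc of $Z$ therefore crosses $c$ exactly once. Since the disc $\Delta\subset\partial Z$ meets $c$ only in the arc $\gamma$, we can choose this meridian disc to miss $\Delta$. It then crosses $d$ exactly once, contradicting $(*)$.

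*Step 3: isotope $A$ across $\Delta$.*

Now $A\cap W$ consists of the two annuli, so $A\cap\Sigma$ consists of four core circles. On the side of $A$ that contained $\Delta$, the piece of $W$ has been cut along $\Delta$. On the other side, the piece of $V$ has gained a 1-handle. The remaining two pieces are unchanged up to homeomorphism. By Step 2, all four pieces are connected handlebodies.

Thus $F=\Sigma\cap E(J)$ cuts $E(J)$ into exactly two pieces. Every component of $F$ separates $E(J)$, because it caps off with meridian discs of $J$ to a closed surface in $S^3$. Hence $F$ is connected, and likewise so is $G=\Sigma\cap E(L)$.

Each of $F$ and $G$ has four boundary circles, so each has Euler characteristic at most $-2$. Since $\chi(F)+\chi(G)=\chi(\Sigma)=-4$, both are four-holed spheres. Their sides are handlebodies, so they are free Conway spheres. ∎

Propositions 2 and 3 prove the Theorem, and hence Moriah's theorem for every $K_n$ and every nontrivial 2-bridge knot.

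**Remark.** Suppose $t(J)=2$, $t(L)=1$ and $t(J\# L)=2$. Morimoto showed that every genus three Heegaard surface of $E(J\# L)$ is isotopic to the union of a free Conway sphere for $J$ and a 2-bridge sphere for $L$, glued along four core circles of $A$ ([Mo2]; see [Mo3, §3]). Given that result, Proposition 2 also recovers his extension of Moriah's theorem to all these splittings [Mo3, Corollary 1].
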